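\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\glmn}{\mathfrak{gl}_{m|n}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Yd}{\mathrm{Y}^+}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Algebraic bases of the double Yangian]{Algebraic bases of the double Yangian of the Lie superalgebra $\mathfrak{gl}_{m|n}$}
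\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Poincar\'e--Birkhoff--Witt Theorem for the centrally extended double Yangian of $\glmn$ without passing to a completion, for all $m,n$ and any normalization of the $R$-matrix. The symmetrized monomials in the generators form a basis compatible with the loop filtration. For a large class of orders, the ordered monomials also form a basis, provided that the odd generators of the dual Yangian are allowed to repeat. If $mn>0$ and such repetitions are forbidden, no order gives a basis. We use these results to find the centre of the double Yangian.
\end{abstract}

\maketitle

\section{Introduction}

The Yangian $\Y(\glmn)$ of Nazarov \cite{N1} has the Poincar\'e--Birkhoff--Witt property in a very strong form. By a theorem of Gow \cite{G}, for every order on its generators $t_{ij}^{(r)}$, the \emph{ordered supermonomials}, i.e. the ordered monomials without repeated odd factors, form a basis. The double Yangian $\DY(\glmn)$, due to Zhang \cite{Z}, has in addition a central element and the generators $t_{ij}^{(-r)}$ of the dual Yangian $\Yd(\glmn)$. Here the question of bases is more delicate. The filtration which relates $\DY(\glmn)$ to the affine Lie superalgebra gives $t_{ij}^{(-r)}$ the degree $-r$, so it is unbounded below. Reordering a monomial produces terms of lower and lower degree, and the process need not stop.

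For $\mathfrak{gl}_N$, Jing, Ko\v{z}i\'c, Molev and Yang \cite[Thm.~2.2]{JKMY} proved that the lexicographically ordered monomials form a basis; see also Nazarov \cite{N3} and, for other types, Wendlandt \cite{W}. In the super case, Bagnoli and Ko\v{z}i\'c \cite[Thm.~2.9]{BK1} showed that, for $m\neq n$ and one particular order, the ordered supermonomials form a \emph{topological} basis, and they identified the associated graded algebra. They later noted that $m=n$ can be included at level zero \cite{BK2}. Xu, Lin and Zhang \cite[Sect.~3]{XLZ} treated all parity sequences, including those with $m=n$, for the unnormalized $R$-matrix and another order, working with $h$-adically complete algebras. These results in the super case describe completions. They give no basis of the algebra defined by the generators and relations, and they do not show that this algebra embeds into its completion.

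In Section \ref{sec2}, we settle both questions for all $m,n$ and any normalization of the $R$-matrix. Our main result, Theorem \ref{main}, contains the following statements.
\begin{itemize}
\item The symmetrized monomials in the generators form a basis, and each term of the filtration is spanned by a part of this basis. In particular, the filtration is separated. The topological theorem follows, for every order.
\item Take any order in which, for each $(i,j)$, the elements $t_{ij}^{(-r)}$, $r\geqslant1$, are consecutive among the generators of the dual Yangian. Then a basis is formed by the ordered monomials in which the odd $t_{ij}^{(r)}$ are not repeated, while the odd $t_{ij}^{(-r)}$ occur with \emph{arbitrary} exponents.
\item If $mn>0$, the ordered supermonomials do not span, whatever the order. If $m+n\geqslant2$, the condition on the order in the previous statement cannot be omitted.
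\end{itemize}
Thus the literal analogue of Gow's theorem is false for $m+n\geqslant 2$, and the first two statements replace it. We do not classify all orders for which the second one holds. Along the way, we show that $\Yd(\glmn)$ has no zero divisors and that the $t_{ij}^{(-1)}$ generate a free algebra.

The main new step is to reorder generating series rather than monomials. Each correction term then carries a divided difference operator, and long products of such operators vanish. The other tools are known: evaluation representations, used in this context by Etingof and Kazhdan \cite{EK3} and Nazarov \cite{N2}, the standard action of the symmetric group defined by a unitary $R$-matrix, and Bergman's Diamond Lemma \cite{B}.

In Section \ref{sec3}, we determine the centre of the uncompleted double Yangian at every level. Central elements in various completions were constructed in \cite{BK1,BK3}, and the centre of the $h$-adic algebra at level zero was found in \cite{BK2}.

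\section{Bases of the double Yangian for \texorpdfstring{$\glmn$}{gl(m|n)}}\label{sec2}

This section begins with the known facts on the Yangian. We then construct three bases of the dual Yangian and pass to the double Yangian. Throughout, $m,n\geqslant0$, $m+n\geqslant1$ and $V=\CC^{m|n}$. We put $\bar i=0$ for $i\leqslant m$ and $\bar i=1$ for $i>m$. Other parity sequences arise by renumbering the indices, which affects none of our statements. Brackets are supercommutators, tensor products obey the sign rule, and $e_{ij}(a)=e_{ij}\ot t^a$.

The \emph{symmetrized product} of homogeneous elements is
$$
\langle y_1,\ldots,y_\ell\rangle=\frac1{\ell!}\sum_{w\in\Sym_\ell}\pm\, y_{w(1)}\cdots y_{w(\ell)},
$$
where $\pm$ is the sign of the permutation induced on the odd factors. By symmetrizing the ordered supermonomials in a set of generators we get the \emph{symmetrized monomials}. Up to signs, they do not depend on the order and exhaust the nonzero symmetrized products of generators. For an enveloping algebra, both the ordered supermonomials and the symmetrized monomials in a homogeneous basis of the Lie superalgebra are bases.

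Let $M=\bigcup_{d\in\ZZ}M^{(d)}$ be a module with an ascending filtration. The \emph{symbol} of an element of degree $d$ is its image in $M^{(d)}/M^{(d-1)}$. A basis $\{b_\alpha\}$ with degrees $d_\alpha\in\ZZ$ is \emph{adapted} if each $M^{(d)}$ is spanned by the $b_\alpha$ with $d_\alpha\leqslant d$. In that case the filtration is \emph{separated}, i.e. $\bigcap_dM^{(d)}=0$.

\begin{lem}\label{adapted}
A spanning family $b_\alpha\in M^{(d_\alpha)}$ with linearly independent symbols is an adapted basis.
\end{lem}

\begin{proof}
If $d$ is the largest $d_\alpha$ occurring in a nontrivial linear combination, then this combination does not lie in $M^{(d-1)}$.
\end{proof}

\subsection{Yangian for \texorpdfstring{$\glmn$}{gl(m|n)}}

Let $P=\sum_{i,j}(-1)^{\bar j}e_{ij}\ot e_{ji}$ and $R(u)=1-Pu^{-1}$. We have $P^2=1$ and the Yang--Baxter equation
\begin{equation}\label{ybe}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
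\end{equation}
The \emph{Yangian} $\Y=\Y(\glmn)$ has generators $t_{ij}^{(r)}$, $r\geqslant1$, of parity $\bar i+\bar j$. With
$$
t_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r},\qquad
T(u)=\sum_{i,j}(-1)^{\bar i\bar j+\bar j}e_{ij}\ot t_{ij}(u),
$$
its defining relation is
\begin{equation}\label{rtt}
(u-v-P)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,(u-v-P).
\end{equation}
Putting $\eta_{ijk}=(-1)^{\bar i\bar j+\bar i\bar k+\bar j\bar k}$ and $t_{ij}^{(0)}=\delta_{ij}$, one can write it as
\begin{equation}\label{yrel}
[t_{ij}^{(r)},t_{kl}^{(s)}]=\eta_{ijk}\sum_{a=1}^{\min\{r,s\}}\big(t_{kj}^{(a-1)}t_{il}^{(r+s-a)}-t_{kj}^{(r+s-a)}t_{il}^{(a-1)}\big).
\end{equation}

\begin{thm}[{\cite[Thm.~1]{G}}]\label{gow}
For any order on the generators, the ordered supermonomials form a basis of $\Y$.
\end{thm}

A choice of degrees of the generators defines a filtration, whose $d$-th term is spanned by the monomials of degree at most $d$. We use $\deg_1t_{ij}^{(r)}=r$ and $\deg_2t_{ij}^{(r)}=r-1$. The right-hand side of \eqref{yrel} has smaller $\deg_1$ and no greater $\deg_2$ than $t_{ij}^{(r)}t_{kl}^{(s)}$. By induction on $\deg_1$, Gow's basis is therefore adapted to both filtrations. Hence $\gr_1\Y$ is free supercommutative, and $e_{ij}(r-1)\mapsto(-1)^{\bar i}\,\bar t_{ij}^{(r)}$ is an isomorphism $\U(\glmn[t])\to\gr_2\Y$, where the bar over a generator denotes its symbol.

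\subsection{Dual Yangian for \texorpdfstring{$\glmn$}{gl(m|n)}}

The \emph{dual Yangian} $\Yd=\Yd(\glmn)$ is generated by the \emph{dual generators} $t_{ij}^{(-r)}$, $r\geqslant1$, of parity $\bar i+\bar j$. Let $\Pi$ be the set of all pairs $p=(i,j)$ and write
$$
t_p^+(u)=\delta_{ij}-\sum_{r\geqslant1}t_p^{(-r)}u^{r-1}=\sum_{a\geqslant0}x_{p,a}u^a .
$$
The matrix $T^+(u)$ is built from these series in the same way as $T(u)$, and it is subject to \eqref{rtt}. Equivalently,
\begin{equation}\label{drel}
(u-v)\,[t_{ij}^+(u),t_{kl}^+(v)]=\eta_{ijk}\big(t_{kj}^+(u)t_{il}^+(v)-t_{kj}^+(v)t_{il}^+(u)\big).
\end{equation}
We call $x_{p_1,a_1}\cdots x_{p_\ell,a_\ell}$ a \emph{word} of \emph{length} $\ell$ and \emph{height} $a_1+\cdots+a_\ell$. The relations are homogeneous in the length, so $\Yd=\bigoplus_{\ell\geqslant0}A_\ell$, where $A_\ell$ is spanned by the words of length $\ell$.

Set $\deg_2t_{ij}^{(-r)}=-r$. By \eqref{drel}, the supercommutator $[t_{ij}^{(-r)},t_{kl}^{(-s)}]$ equals $\eta_{ijk}(\delta_{kj}t_{il}^{(-r-s)}-\delta_{il}t_{kj}^{(-r-s)})$ up to terms of degree $-r-s-1$. Thus we have an epimorphism
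\begin{equation}\label{dgr}
\U(t^{-1}\glmn[t^{-1}])\to\gr_2\Yd,\qquad e_{ij}(-r)\mapsto(-1)^{\bar i}\,\bar t_{ij}^{(-r)}.
\end{equation}
The next lemma is \cite[Thm.~2.3]{BK1}. We include a short proof by the method of \cite{EK3,N2}.

\begin{lem}\label{symbols}
The map \eqref{dgr} is an isomorphism.
\end{lem}

\begin{proof}
Expand $R(u-y^{-1})=1+P\sum_{r\geqslant1}y^ru^{r-1}$. By \eqref{ybe}, the assignment
$$
T_0^+(u)\mapsto R_{01}(u-y_1^{-1})\cdots R_{0\ell}(u-y_\ell^{-1})
$$
defines a homomorphism $\pi_\ell\colon\Yd\to(\End V)^{\ot\ell}[y_1,\ldots,y_\ell]$. It sends $t_{ij}^{(-r)}$ to $-(-1)^{\bar i\bar j}\sum_ay_a^r(e_{ji})_a$ plus terms of degree greater than $r$ in the $y_a$.

Suppose that a nontrivial combination $f$ of ordered supermonomials of degree $-d$ has zero symbol. Let $\ell$ be the greatest number of factors in these supermonomials. The degree $d$ part of $\pi_\ell(f)$ vanishes. Its terms divisible by $y_1\cdots y_\ell$ come only from the supermonomials with $\ell$ factors, by placing the factors in distinct tensor positions in all possible ways. So these terms form a nontrivial combination of the supersymmetrized tensors in $(\End V\ot y\CC[y])^{\ot\ell}$ attached to distinct supermonomials in the basis vectors $e_{ji}y^r$. Such tensors are linearly independent, a contradiction.
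\end{proof}

We turn to the spanning problem. Fix $\ell\geqslant1$. Let $s_a$ interchange the variables $u_a$ and $u_{a+1}$, and let $\partial_a=(u_a-u_{a+1})^{-1}(1-s_a)$. Denote by $\mathcal D_j$ the $\QQ$-span of those products of the operators $s_a,\partial_a$ on $\QQ[u_1,\ldots,u_\ell]$ which contain exactly $j$ divided differences. We need the following classical fact; cf.~\cite{D}.

\begin{lem}\label{nil}
We have $\mathcal D_j=0$ for $j>\ell(\ell-1)/2$.
\end{lem}

\begin{proof}
An element of $\mathcal D_j$ lowers degrees by $j$ and is linear over the symmetric polynomials. As a module over the symmetric polynomials, $\QQ[u_1,\ldots,u_\ell]$ is generated by the monomials $u_1^{b_1}\cdots u_\ell^{b_\ell}$ with $b_a\leqslant\ell-a$. Their degrees are at most $\ell(\ell-1)/2$.
\end{proof}

These operators act on $A_\ell[[u_1,\ldots,u_\ell]]$ degree by degree. Each coefficient of the image of a series is a \emph{finite} linear combination of the coefficients of that series. For $\bp=(p_1,\ldots,p_\ell)\in\Pi^\ell$ and $w\in\Sym_\ell$ put
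$$
L_{\bp}^w=\pm\,t^+_{p_{w(1)}}(u_{w(1)})\cdots t^+_{p_{w(\ell)}}(u_{w(\ell)}),\qquad L_{\bp}=L_{\bp}^{\mathrm{id}},
$$
with the same sign as in the symmetrized product.

\begin{lem}\label{straight}
For each $\bp$ choose rational numbers $\gamma_{\bp,w}$ with $\sum_w\gamma_{\bp,w}=1$, and put $L'_{\bp}=\sum_w\gamma_{\bp,w}L_{\bp}^w$. Then the coefficients of the series $L'_{\bp}$, $\bp\in\Pi^\ell$, span $A_\ell$. If $\bp=(p,\ldots,p)$, the coefficients of $L_{\bp}$ lie in the span of those of $L'_{\bp}$ alone.
\end{lem}

\begin{proof}
Apply \eqref{drel} to the factors in positions $a$ and $a+1$. This gives
$$
L_{\bp}^w-L_{\bp}^{ws_a}=\pm\,w\,\partial_aL_{\bq}
$$
for some $\bq\in\Pi^\ell$, where $w$ acts by $u_b\mapsto u_{w(b)}$. By induction on the length of $w$, we get $L_{\bp}-L_{\bp}^w\in\sum_{\bq}\mathcal D_1L_{\bq}$. Hence the columns $L=(L_{\bp})$ and $L'=(L'_{\bp})$ satisfy $L=L'+DL$ for a square matrix $D$ with entries in $\mathcal D_1$. The entries of $D^j$ lie in $\mathcal D_j$, so Lemma \ref{nil} yields
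$$
L=\big(1+D+\cdots+D^{\ell(\ell-1)/2}\big)L'.
$$
This proves the first assertion. If $\bp=(p,\ldots,p)$, then only $\bq=\bp$ occurs, and the same argument applies to the single series $L_{\bp}$.
\end{proof}

\begin{thm}\label{dsym}
The symmetrized monomials in the dual generators form a basis of $\Yd$ adapted to $\deg_2$.
\end{thm}

\begin{proof}
Lemma \ref{straight} with $\gamma_{\bp,w}=1/\ell!$ shows that the symmetrized products of the $x_{p,a}$ span $\Yd$. Now $x_{p,a}$ differs from $-t_p^{(-a-1)}$ by a scalar, which is zero for odd $p$. The symmetrized product is multilinear, and an argument equal to $1$ can be deleted from it. So the symmetrized monomials span $\Yd$. Their symbols are independent by Lemma \ref{symbols}, and Lemma \ref{adapted} applies.
\end{proof}

For example, let $p=(i,j)$ be odd. The square of $t_p^{(-1)}$ has an infinite expansion in the topological basis; see \cite[Rem.~2.7]{BK1}. In the new basis it is just $(-1)^{\bar i}\langle t_p^{(-2)},t_p^{(-1)}\rangle$.

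\subsection{Monomial bases of the dual Yangian}

Fix any total order $\preccurlyeq$ on $\ZZ_{\geqslant0}$. Call a word \emph{sorted} if $a_1\preccurlyeq\cdots\preccurlyeq a_\ell$, with no condition on $p_1,\ldots,p_\ell$. Let $F$ be the free associative algebra on symbols $\xi_p$, $p\in\Pi$.

\begin{thm}\label{sorted}
The sorted words form a basis of $\Yd$. The graded algebra of $\Yd$ for the filtration by height embeds into the polynomial ring $F[y_0,y_1,\ldots]$ by $x_{p,a}\mapsto\xi_py_a$. In particular, $\Yd$ has no zero divisors, and the elements $t_{ij}^{(-1)}$ freely generate a free algebra.
\end{thm}

\begin{proof}
Read from right to left, \eqref{drel} expresses $x_{p,a}x_{q,b}-x_{p,b}x_{q,a}$ through words of length two and height $a+b-1$. By induction on the height, every word is a combination of sorted words of the same length and no greater height.

To prove independence, we construct linear functionals on $A_\ell$. In the algebra $\mathcal E=(\End V)^{\ot\ell}[[u_1,\ldots,u_\ell]]$ consider
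$$
\check R_a=\frac{1-(u_a-u_{a+1})P_{a\,a+1}}{1-(u_a-u_{a+1})},\qquad a=1,\ldots,\ell-1.
$$
The entries of $\mathbf T=T_1^+(u_1)\cdots T_\ell^+(u_\ell)$ are the series $\pm L_{\bp}$. Multiplying \eqref{rtt} by $-P$, we see that the linear relations among the words of length $\ell$ are spanned by the coefficients of the identities $\check R_a\mathbf T=(s_a\mathbf T)\check R_a$. Therefore, applying a functional to the entries of $\mathbf T$ identifies $A_\ell^*$ with the space of common fixed points of the operators
$$
\sigma_a\colon\mathcal E\to\mathcal E,\qquad\Phi\mapsto s_a\big(\check R_a\Phi\check R_a^{-1}\big).
$$
We have $\sigma_a^2=1$ because $(s_a\check R_a)\check R_a=1$, and the braid relations hold by \eqref{ybe}. So the $\sigma_a$ define an action of $\Sym_\ell$. This action preserves constant terms and is linear over the symmetric polynomials.

Take a nontrivial combination of sorted words of length $\ell$, and choose in it a word $x_{p_1,a_1}\cdots x_{p_\ell,a_\ell}$ of the greatest height. Let $f$ be the monomial symmetric polynomial containing $u_1^{a_1}\cdots u_\ell^{a_\ell}$, and let $E=e_{p_1}\ot\cdots\ot e_{p_\ell}$. The average of $fE$ over $\Sym_\ell$ is a fixed point, equal to $fE$ plus terms of higher degree. The corresponding functional is $\pm1$ on the chosen word and vanishes on all other sorted words of no greater height. Hence the combination is nonzero.

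The sorted words are thus a basis adapted to the height, and their symbols multiply in the same way as the linearly independent elements $\xi_{p_1}\cdots\xi_{p_\ell}y_{a_1}\cdots y_{a_\ell}$. This gives the embedding. Finally, $F[y_0,y_1,\ldots]$ has no zero divisors, and all words in the $x_{p,0}$ are sorted.
\end{proof}

A sorted or ordered monomial stays so when a factor is deleted. Hence the passage from the $x_{p,a}$ to the $t_p^{(-a-1)}$ in such monomials is triangular with respect to the length, and it takes bases to bases. We use this without further comment.

Call a total order on the dual generators a \emph{block order} if each of the sets $\{t_p^{(-r)}:r\geqslant1\}$ is an interval. The order of these blocks, and the order inside each of them, are arbitrary.

\begin{thm}\label{block}
For any block order, all ordered monomials, with no restriction on the exponents of odd generators, form a basis of $\Yd$.
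\end{thm}

\begin{proof}
Let $X_p$ be the subalgebra generated by the $t_p^{(-r)}$, $r\geqslant1$. Consider the multiplication map $\bigotimes_{p\in\Pi}X_p\to\Yd$, with the factors taken in the order of the blocks. It is surjective by Lemma \ref{straight}, applied with $L'_{\bp}=L_{\bp}^w$ for a permutation $w$ which arranges $\bp$ in that order.

By the last assertion of the same lemma, $X_p$ is spanned by the symmetrized monomials in the $t_p^{(-r)}$. The elements $e_p(-r)$ with fixed $p$ supercommute. So the symbols of the ordered products of these symmetrized monomials are, up to signs, distinct ordered supermonomials. They are independent by Lemma \ref{symbols}. Hence the multiplication map is also injective.

It remains to check that the ordered words in the $x_{p,a}$ form a basis of $X_p$. They span it by induction on the height, because \eqref{drel} with $(i,j)=(k,l)=p$ involves only $t_p^+$. They are independent by Theorem \ref{sorted}.
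\end{proof}

\begin{pro}\label{negative}
{\rm(1)} If $p$ is odd, then for no order on the dual generators is $(t_p^{(-1)})^2$ a linear combination of ordered supermonomials.

{\rm(2)} Let $m+n\geqslant2$, and take an order which compares the dual generators first by their superscripts. Then the ordered monomials are linearly independent but do not span $\Yd$.
\end{pro}

\begin{proof}
(1) Each relation \eqref{drel} either involves only $t_p^+$, or has a factor $t_q^+$ with $q\neq p$ in every term. So $x_{q,a}\mapsto\delta_{pq}x_{q,a}$ defines a homomorphism $\Yd\to X_p$. It fixes all $t_p^{(-r)}$ and sends the other generators to scalars. Applied to a supposed expansion, it would express $(t_p^{(-1)})^2$ through ordered monomials in the $t_p^{(-r)}$ without repeated factors. This contradicts Theorem \ref{block}.

(2) The ordered monomials form a subset of the basis given by Theorem \ref{sorted}. For $p\neq q$, this subset omits one of the basis elements $t_p^{(-1)}t_q^{(-1)}$ and $t_q^{(-1)}t_p^{(-1)}$.
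\end{proof}

So even for $n=0$, a basis theorem for arbitrarily ordered monomials can only hold in the topological sense; cf. \cite[Sect.~12]{N3}.

\subsection{Double Yangian for \texorpdfstring{$\glmn$}{gl(m|n)}}

Let $\KK\neq0$ be a commutative $\CC$-algebra. Choose $c\in\KK$ and $\varphi(u)=1+\varphi_2u^{-2}+\cdots\in1+u^{-2}\KK[[u^{-1}]]$, and put
$$
R^+(u)=\varphi(u)R(u+c/2),\qquad R^-(u)=R(u-c/2).
$$
The \emph{double Yangian} $\DY=\DY_{c,\varphi}(\glmn)$ is the $\KK$-algebra generated by all $t_{ij}^{(\pm r)}$, subject to \eqref{rtt}, \eqref{drel} and
\begin{equation}\label{mixed}
R^+(u-v)\,T_1(u)T_2^+(v)=T_2^+(v)T_1(u)\,R^-(u-v).
\end{equation}
Here the series in $u-v$ are expanded in nonnegative powers of $v$. The classical counterpart of $\DY$ is the affine enveloping algebra $\U_\kappa$ over $\KK$, with the relations
\begin{equation}\label{affine}
[X(a),X'(b)]=[X,X'](a+b)+a\,\delta_{a+b,0}\,\kappa(X,X')
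\end{equation}
for $X,X'\in\glmn$, where $\kappa(X,X')=c\str(XX')+\varphi_2\str X\str X'$.

Every normalization $g(u)R(u)$ with $g(u)\in1+u^{-1}\CC[[u^{-1}]]$ is covered by the choice
\begin{equation}\label{choice}
\KK=\CC[C],\qquad c=C,\qquad\varphi(u)=g(u+C/2)/g(u-C/2).
\end{equation}
The algebra of \cite{BK1} is obtained for $m\neq n$ and $g(u+m-n)=(1-u^{-2})g(u)$, in which case $\varphi_2=-C/(m-n)$. The unnormalized $R$-matrix corresponds to $\varphi=1$. One may also take $c$ and $\varphi_2$ to be independent variables, for $m=n$ as well.

\begin{pro}\label{tensor}
Multiplication is an isomorphism of $\KK$-modules $\KK\ot\Yd\ot\Y\to\DY$.
\end{pro}

\begin{proof}
Let $\mathcal F^+$ and $\mathcal F$ be the free $\KK$-algebras on the $t_{ij}^{(-r)}$ and on the $t_{ij}^{(r)}$, respectively. Let $\mathcal W$ be generated by both families, subject to \eqref{mixed} alone. Write that relation as
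\begin{equation}\label{rule}
T_1(u)T_2^+(v)=R^+(u-v)^{-1}\,T_2^+(v)T_1(u)\,R^-(u-v).
\end{equation}
This rule replaces each $t_{ij}^{(r)}t_{kl}^{(-s)}$ by a finite combination of products $t_p^{(-s')}t_q^{(r')}$, single generators and $1$. Compare monomials first by the number of factors, and then lexicographically by the signs of their superscripts. The rule lowers monomials in this partial order, and its left-hand sides do not overlap. By the Diamond Lemma \cite[Thm.~1.2]{B}, the irreducible monomials form a basis of $\mathcal W$. Thus $\mathcal W\cong\mathcal F^+\ot_{\KK}\mathcal F$.

Put $\rho=v_1-v_2-P_{12}$ and $Z^+=\rho\,T_1^+(v_1)T_2^+(v_2)-T_2^+(v_2)T_1^+(v_1)\rho$. Write $T_0=T_0(u)$ and $R^\pm_{0a}=R^\pm_{0a}(u-v_a)$. Two applications of \eqref{mixed} give
$$
R^+_{02}R^+_{01}\,T_0T_1^+T_2^+=T_1^+T_2^+T_0\,R^-_{02}R^-_{01}
$$
in $\mathcal W$, and the same identity with $1$ and $2$ interchanged. By \eqref{ybe}, we have $R^\pm_{01}R^\pm_{02}\,\rho=\rho\,R^\pm_{02}R^\pm_{01}$. Therefore
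$$
R^+_{01}R^+_{02}\,T_0Z^+=Z^+T_0\,R^-_{02}R^-_{01};
$$
cf. \cite[Lemma 2.1]{EK5}. Define $Z$ in the same way from $T_1(u_1)$ and $T_2(u_2)$. With $R^\pm_{a3}=R^\pm_{a3}(u_a-v)$, the same calculation gives
$$
R^+_{23}R^+_{13}\,Z\,T_3^+(v)=T_3^+(v)\,Z\,R^-_{13}R^-_{23}.
$$
Let $\mathcal Z^+$ and $\mathcal Z$ be the spans of the coefficients of the entries of $Z^+$ and $Z$. Since $R^+$ is invertible, we obtain $\mathcal F\mathcal Z^+\subseteq\mathcal Z^+\mathcal F$ and $\mathcal Z\mathcal F^+\subseteq\mathcal F^+\mathcal Z$. Hence the ideal of $\mathcal W$ generated by $\mathcal Z^+$ and $\mathcal Z$ equals
$$
(\mathcal F^+\mathcal Z^+\mathcal F^+)\ot_{\KK}\mathcal F+\mathcal F^+\ot_{\KK}(\mathcal F\mathcal Z\mathcal F).
$$
The quotient by this ideal is $\DY$, and the proposition follows.
\end{proof}

Extend $\deg_1$ and $\deg_2$ to $\DY$ by giving $\KK$ degree zero and setting $\deg_1t_{ij}^{(-r)}=0$. We write $\DY^{(d)}$ for the terms of the filtration defined by $\deg_2$.

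\begin{lem}\label{graded}
There are isomorphisms of $\ZZ_2$-graded algebras
$$
\gr_1\DY\cong\KK\ot\Yd\ot\gr_1\Y\qquad\text{and}\qquad\U_\kappa\cong\gr_2\DY.
$$
The second sends $e_{ij}(r-1)$ to $(-1)^{\bar i}\,\bar t_{ij}^{(r)}$ and $e_{ij}(-r)$ to $(-1)^{\bar i}\,\bar t_{ij}^{(-r)}$.
\end{lem}

\begin{proof}
The series $R^\pm(u-v)-1$ contain only negative powers of $u$. So \eqref{rule} expresses $[t_{ij}^{(r)},t_{kl}^{(-s)}]$ through monomials with $\deg_1<r$. In particular, the rule does not raise $\deg_1$, and Proposition \ref{tensor} gives the first isomorphism.

Say that a series has weight at most $e$ if its coefficient of $u^av^b$ is a combination of monomials with $\deg_2\leqslant e-a-b$. Write $T(u)=1+\Theta(u)$ and $T^+(v)=1-\Theta^+(v)$. The series $\Theta(u)$, $\Theta^+(v)$ and $(u-v)^{-1}$ have weight at most $-1$, and
$$
R^+(u)^{-1}R^-(u)=1-(cP+\varphi_2)u^{-2}+O(u^{-3}).
$$
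Hence, up to terms of weight at most $-3$, the rule \eqref{rule} reads
$$
[\Theta_1(u),\Theta_2^+(v)]\equiv\frac{[\Theta_1(u)+\Theta_1^+(v),P]}{u-v}+\frac{cP+\varphi_2}{(u-v)^2};
$$
cf. \cite[Prop.~2.1]{JKMY}. So it does not raise $\deg_2$ either. Denote by $t_{ij}[d]$ the generator with indices $i,j$ and degree $d$. The coefficient of $u^{-a-1}v^{-b-1}$, where $a\geqslant0>b$, gives
\begin{align*}
\big[\bar t_{ij}[a],\bar t_{kl}[b]\big]={}&\eta_{ijk}\big(\delta_{kj}\bar t_{il}[a+b]-\delta_{il}\bar t_{kj}[a+b]\big)\\
&+a\,\delta_{a+b,0}\big((-1)^{\bar j}c\,\delta_{kj}\delta_{il}+\varphi_2\delta_{ij}\delta_{kl}\big).
\end{align*}
After multiplication by $(-1)^{\bar i+\bar k}$ this is \eqref{affine}. The remaining cases of \eqref{affine} hold in $\gr_2\Y$ and $\gr_2\Yd$, so we have a homomorphism $\U_\kappa\to\gr_2\DY$.

Consider the products $fg$, where $f$ runs over the basis of Theorem \ref{dsym} and $g$ over that of Theorem \ref{gow}. They form a $\KK$-basis of $\DY$ by Proposition \ref{tensor}. This basis is adapted to $\deg_2$, because the two factors come from adapted bases and \eqref{rule} does not raise the degree. So the symbols of the $fg$ form a basis of $\gr_2\DY$. They are the images of a basis of $\U_\kappa$, which proves the second isomorphism.
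\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{main}
The following assertions hold for all $m$, $n$, $c$ and $\varphi$.
\begin{enumerate}
\item The symmetrized monomials in the generators $t_{ij}^{(\pm r)}$ form a $\KK$-basis of $\DY$. Those of degree at most $d$ form a basis of $\DY^{(d)}$. In particular, $\bigcap_d\DY^{(d)}=0$.
\item For every total order on the generators and every $d$, the ordered supermonomials of degree greater than $d$ form a basis of $\DY/\DY^{(d)}$.
\item Take any total order on the generators whose restriction to the dual generators is a block order. Then the ordered monomials in which no odd generator $t_{ij}^{(r)}$ with $r\geqslant1$ is repeated form a $\KK$-basis of $\DY$.
\item If $mn>0$, there is no order for which the ordered supermonomials span $\DY$. If $m+n\geqslant2$, there are orders for which the monomials described in {\rm(3)} do not span $\DY$.
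\end{enumerate}
\end{thm}

\begin{proof}
The filtration by $\deg_1$ is bounded below, so a family whose symbols form a basis of $\gr_1\DY$ is a basis of $\DY$. By Lemma \ref{graded}, the $\deg_1$-symbol of a monomial is $\pm f\ot g$. Here $f$ is the product of its dual generators, in their given order, and $g$ is the product of the symbols of its other factors. For a symmetrized monomial, $f$ is replaced by its symmetrization.

Assertion (3) now follows from Theorems \ref{gow} and \ref{block}. In the same way, Theorem \ref{dsym} shows that the symmetrized monomials form a basis. Their $\deg_2$-symbols are, up to signs, the symmetrized monomials of $\U_\kappa$, so Lemma \ref{adapted} gives (1).

By Lemma \ref{graded}, the ordered supermonomials of degree $e$ form a basis of $\DY^{(e)}/\DY^{(e-1)}$ for every order. Each element of $\DY$ lies in some $\DY^{(e)}$, so (2) follows.

For (4), consider either the ordered supermonomials for any order, or the monomials described in (3) for an order which extends the one in Proposition \ref{negative}(2). Their $\deg_1$-symbols are linearly independent, by Lemma \ref{symbols} in the first case and by Proposition \ref{negative}(2) in the second. So a combination of them which lies in $\KK\ot\Yd$ involves only dual generators. It remains to apply Proposition \ref{negative}.
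\end{proof}

In the case \eqref{choice}, we get bases over $\CC$ on multiplying by the powers of $C$. In particular, assertion (2) contains \cite[Thm.~2.9]{BK1}. The next corollary is immediate from (1) and Lemma \ref{graded}.

\begin{kor}
The algebra $\DY$ embeds into its completion $\varprojlim\DY/\DY^{(d)}$. The Rees algebra $\bigoplus_d\DY^{(d)}h^d$ is a free $\KK[h]$-module, with specializations $\U_\kappa$ at $h=0$ and $\DY$ at $h=1$.
\end{kor}

\begin{rem}
Assertion (3) holds over any commutative ring containing $1/2$. Indeed, the spanning argument in Theorem \ref{block} uses only integer coefficients, and reordering in $\Y$ uses only $\ZZ[1/2]$. Independence over $\ZZ[1/2]$ follows from independence over $\CC$, and bases persist under extension of scalars. The proofs of Proposition \ref{tensor} and of the first isomorphism in Lemma \ref{graded} need no change.
\end{rem}

\begin{rem}
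Separatedness can fail in closely related algebras. Consider the algebra $\mathcal{DB}(\glmn)$ of \cite[Sect.~3.2]{BK1} with $G=1$. Its unitarity relation gives $2\beta_{ij}^{(-1)}=\sum_a\beta_{ia}^{(-1)}\beta_{aj}^{(-1)}$, so $\beta_{11}^{(-1)}$ lies in every term of the filtration. This element is nonzero, because the one-dimensional representation $\mathcal B(u)\mapsto1$, $\mathcal B^+(u)\mapsto-1$ sends it to $2$. It is killed by the map $\mathcal B^+(u)\mapsto T^+(u)T^+(-u)^{-1}$. So, for this $G$, the presentation in \cite[Thm.~3.8]{BK1} requires passing to the separated quotient.
\end{rem}

\section{Centre of the double Yangian for \texorpdfstring{$\glmn$}{gl(m|n)}}\label{sec3}

We now apply the above bases to the centre of $\DY$. We first compute how the quantum contraction commutes with the dual generators, and then show that all central elements come from it.

\subsection{Quantum contraction}

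Let $\tau\colon e_{ij}\mapsto(-1)^{\bar i\bar j+\bar i}e_{ji}$ be the supertransposition. Put $Q=P^{\tau_2}$ and $\widetilde T(u)=(T(u)^{-1})^\tau$. We use the following result of Nazarov and Gow \cite{N1,G,N4}. There is a series $z(u)=1+\sum_{r\geqslant2}z^{(r)}u^{-r}$ with
\begin{equation}\label{contr}
Q_{12}\,T_1(u+m-n)\,\widetilde T_2(u)=Q_{12}\,z(u),
\end{equation}
and the $z^{(r)}$, $r\geqslant2$, are algebraically independent generators of the centre of $\Y$. Define
\begin{align*}
\psi(u)&=\frac{\varphi(u+m-n)}{\varphi(u)}\cdot\frac{1-(u-c/2)^{-2}}{1-(u+c/2)^{-2}}\\
&=1-2\big(c+(m-n)\varphi_2\big)u^{-3}+\cdots.
\end{align*}
The normalization of \cite{BK1} gives $\psi=1$. The next lemma extends the calculation in \cite[Thm.~2.12]{BK1} to all $c$ and $\varphi$.

\begin{lem}\label{psi}
We have $T^+(v)\,z(u)=\psi(u-v)\,z(u)\,T^+(v)$.
\end{lem}

\begin{proof}
Put $y=u-v$ and $T_0^+=T_0^+(v)$. Relation \eqref{mixed} implies
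$$
T_0^+R^-_{20}(y)^{-1}T_2(u)^{-1}=T_2(u)^{-1}R^+_{20}(y)^{-1}T_0^+.
$$
Applying $\tau_2$ we get $T_0^+\widetilde T_2(u)\widetilde R^-_{20}=\widetilde R^+_{20}\widetilde T_2(u)T_0^+$, where $\widetilde R^\pm_{20}=(R^\pm_{20}(y)^{-1})^{\tau_2}$. Let $S^\pm=R^\pm_{10}(y+m-n)\widetilde R^\pm_{20}$. Another use of \eqref{mixed} gives
\begin{equation}\label{three}
T_0^+\,T_1(u+m-n)\widetilde T_2(u)\,S^-=S^+\,T_1(u+m-n)\widetilde T_2(u)\,T_0^+.
\end{equation}
The element $Q_{02}=P_{20}^{\tau_2}$ satisfies $Q_{12}P_{10}=Q_{12}Q_{02}$ and $Q_{02}^2=(m-n)Q_{02}$. Hence
\begin{align*}
Q_{12}\,R_{10}(y+m-n)\big(R_{20}(y)^{-1}\big)^{\tau_2}
&=\frac{Q_{12}}{1-y^{-2}}\Big(1-\frac{Q_{02}}{y+m-n}\Big)\Big(1+\frac{Q_{02}}{y}\Big)\\
&=\frac{Q_{12}}{1-y^{-2}}.
\end{align*}
So $Q_{12}S^-$ is an invertible scalar multiple of $Q_{12}$, and $Q_{12}S^+=\psi(y)Q_{12}S^-$. Now multiply \eqref{three} by $Q_{12}$ on the left and use \eqref{contr}.
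\end{proof}

\subsection{Description of the centre}

\begin{lem}\label{inY}
If $m+n\geqslant2$, the centre of $\DY$ is contained in $\KK\ot\Y$.
\end{lem}

\begin{proof}
Relation \eqref{mixed} is linear in $T^+$, so $\DY$ is a graded algebra with components $\KK\ot A_\ell\ot\Y$. Each component of a central element commutes with the even elements $x_{p,0}$ for $p=(1,1)$ and $p=(2,2)$. Suppose that a component with $\ell\geqslant1$ is nonzero. Expand its $\deg_1$-symbol in a basis of $\KK\ot\gr_1\Y$. By Lemma \ref{graded}, we obtain a nonzero element of $A_\ell$ which commutes with both $x_{p,0}$. By Theorem \ref{sorted}, there is then a nonzero homogeneous element of degree $\ell$ in the free algebra $F$ which commutes with both $\xi_p$. It must be a multiple of $\xi_p^\ell$ for both values of $p$, which is impossible.
\end{proof}

\begin{thm}
Let $m+n\geqslant2$.
\begin{enumerate}
\item If $\psi=1$, the centre of $\DY$ is the polynomial algebra $\KK[z^{(2)},z^{(3)},\ldots]$.
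\item If $\KK=\CC$ and the first nonzero term of $\psi(u)-1$ is a multiple of $u^{-\nu}$, the centre of $\DY$ is the polynomial algebra $\CC[z^{(2)},\ldots,z^{(\nu-1)}]$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{inY}, every central element is a polynomial in the $z^{(r)}$, and these elements remain algebraically independent by Proposition \ref{tensor}. So (1) follows from Lemma \ref{psi}.

For (2), write $\log z(u)=\sum_{r\geqslant2}\zeta_ru^{-r}$ and $\log\psi(u-v)=\sum_{r\geqslant2}q_r(v)u^{-r}$. The change from the $z^{(r)}$ to the $\zeta_r$ is triangular. We have $q_r=0$ for $r<\nu$, and $q_r$ is a polynomial of degree exactly $r-\nu$ for $r\geqslant\nu$. For a polynomial $f$ in $\zeta=(\zeta_2,\ldots,\zeta_s)$, Lemma \ref{psi} gives
$$
f(\zeta)\,T^+(v)=T^+(v)\,f\big(\zeta-q(v)\big),\qquad q=(q_2,\ldots,q_s).
$$
Identify $\DY$ with $\Yd\ot\Y$ and apply the character $T^+(v)\mapsto1$ to the first factor. We find that $f(\zeta)$ is central if and only if $f$ is invariant under translation by $q(v)$ for all $v\in\CC$. The translations which preserve a complex polynomial form a linear subspace. The polynomials $q_r$, $r\geqslant\nu$, are linearly independent, so the vectors $q(v)$ span the coordinate subspace given by the indices $r\geqslant\nu$. Thus $f(\zeta)$ is central exactly when it involves only $\zeta_2,\ldots,\zeta_{\nu-1}$.
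\end{proof}

In particular, for $m+n\geqslant2$ the double Yangian of \cite{BK1} has the centre $\CC[C,z^{(2)},z^{(3)},\ldots]$. Its quotient at any level, including the critical one, has the centre $\CC[z^{(2)},z^{(3)},\ldots]$. For $m=n$ and $\KK=\CC$ the answer does not depend on $\varphi$: the centre is that of $\Y$ if $c=0$, and it is $\CC[z^{(2)}]$ if $c\neq0$.

\end{document}
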